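# Minimizing tree-submodular functions one level at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov proved that a strongly tree-submodular function on a product of rooted binary trees can be minimized in polynomial time, by reducing the problem to bisubmodular minimization. We prove the reduction with one short lemma, which applies the defining inequality once. The proof needs no theory of $L^\natural$-convex functions, no translation submodularity and no local optimality criterion.

## 1. The theorem

Let $T_1,\dots,T_n$ be finite rooted trees with vertex sets $D_1,\dots,D_n$, and let $D=D_1\times\dots\times D_n$. Write $\rho$ for distance in a tree. The *depth* of a vertex is its distance from the root. Let $h$ be the largest depth in any of the trees, so $h<\max_i|D_i|$.

For vertices $a,b$ of one tree, put $d=\rho(a,b)$ and take the vertices of the $a$–$b$ path at distances $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ from $a$. If they coincide, this vertex is both $a\sqcap b$ and $a\sqcup b$. Otherwise they are a parent and a child; the parent is $a\sqcap b$ and the child is $a\sqcup b$. Both operations act on $D$ coordinatewise. A function $f:D\to\mathbb R$ is *strongly tree-submodular* if

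$$f(x)+f(y)\ \ge\ f(x\sqcap y)+f(x\sqcup y)\qquad\text{for all }x,y\in D. \tag{1}$$

**Theorem 1** (Kolmogorov [1]). *If every vertex of every $T_i$ has at most two children, then a strongly tree-submodular function given by a value oracle can be minimized in time polynomial in $n$ and $\max_i|D_i|$.*

When each tree consists of a root $0$ with children $+1$ and $-1$, inequality (1) is the definition of a *bisubmodular* function. We use one outside result, the same subroutine that is used in [1].

**Bisubmodular minimization** (McCormick and Fujishige [2], following [3, 4]). *Let $R=R_1\times\dots\times R_n$, where each $R_i$ is $\{0\}$, $\{0,+1\}$ or $\{-1,0,+1\}$. A function $R\to\mathbb R$ that satisfies the bisubmodular inequality can be minimized with a number of oracle calls and arithmetic operations polynomial in $n$.*

This result predates Theorem 1 and is its case $h\le1$. The content of Theorem 1 is the passage to arbitrary height, which we prove from the definitions.

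### Previous proofs

Kolmogorov analyzes steepest descent in three steps.

1. He shows that local minima are global [1, Proposition 2], using the corresponding theorem for $L^\natural$-convex functions [5, Theorem 7.14].
2. He restricts each phase of the algorithm to a product of paths, on which $f$ is $L^\natural$-convex.
3. He applies a theorem of Kolmogorov and Shioura [6], which tracks two distances from the current point to sets of restricted minimizers.

The main work lies in the theorem cited in step 3. Its proof relies on *translation submodularity*, a family of inequalities whose equivalence with the midpoint inequality (1) on paths is itself a theorem [5, Theorem 7.7].

Murota and Shioura [7, 8] later found exact iteration counts on $\mathbb Z^n$, including one for the algorithm that only moves upward. Their arguments also start from translation submodularity, or an ordinal version of it. Hirai proved sharp bounds for alternately oriented trees [9], and then for L-convex functions on oriented modular graphs [10]. The latter class includes strongly tree-submodular functions, and its treatment draws on metric graph theory.

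### What is new

The contribution is the proof in Section 2. The algorithm is Kolmogorov's, started at the roots as he suggests, and no better running time is claimed. Lemma 2 replaces all three steps above, together with the results they cite.

The idea is to compare the current point with a minimizer that is allowed to go *only one level deeper*. Rounding their midpoint toward the root removes the extra level, so (1) applies directly.

Two ingredients have precedents. The invariant that successive iterates are optimal in growing balls is used by Moriguchi, Murota, Tamura and Tardella [11, §6.1] and by Tamura and Tsurumi [12, §8], for other function classes on $\mathbb Z^n$. The step "the meet is feasible, so the join is optimal" is classical in lattice optimization [13]. To my knowledge, the direct argument below has not appeared before.

## 2. The proof

Each pair of vertices $a,b$ of a tree falls into one of two cases, both immediate from the definition.

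* **Near:** $\rho(a,b)\le1$. Then $a\sqcap b$ is the shallower of $a,b$, and $a\sqcup b$ is the deeper.
* **Far:** $\rho(a,b)\ge2$. Then $a\sqcap b$ and $a\sqcup b$ are interior vertices of the $a$–$b$ path. In particular, each is a proper ancestor of $a$ or of $b$.

Define

$$B_k=\{x\in D:\ \text{every }x_i\text{ has depth at most }k\},$$

$$\mathrm{Out}(x)=\{y\in D:\ \text{every }y_i\text{ is }x_i\text{ or a child of }x_i\}.$$

**Lemma 2.** *Let $f$ satisfy (1). If $x$ minimizes $f$ over $B_k$, then $\mathrm{Out}(x)$ contains a minimizer of $f$ over $B_{k+1}$.*

*Proof.* Among the minimizers of $f$ over $B_{k+1}$, choose $y$ with $\sum_i\rho(x_i,y_i)$ smallest.

If $x_i,y_i$ are near, then $x_i\sqcap y_i$ has depth at most $k$ and $x_i\sqcup y_i$ has depth at most $k+1$. If they are far, both of these vertices have depth at most $k$. Hence

$$x\sqcap y\in B_k,\qquad x\sqcup y\in B_{k+1}.$$

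It follows that $f(x\sqcap y)\ge f(x)$, and (1) gives $f(x\sqcup y)\le f(y)$. So $x\sqcup y$ also minimizes $f$ over $B_{k+1}$.

Each $x_i\sqcup y_i$ lies on the path from $x_i$ to $y_i$, so the choice of $y$ forces $x_i\sqcup y_i=y_i$ for every $i$. This is impossible for a far pair. For a near pair it says that $y_i$ is $x_i$ or a child of $x_i$. Thus $y\in\mathrm{Out}(x)$. ∎

*Proof of Theorem 1.* Run the following algorithm.

> Let $x^0$ be the tuple of roots. For $k=0,\dots,h-1$, let $x^{k+1}$ be any minimizer of $f$ over $\mathrm{Out}(x^k)$. Return $x^h$.

We claim that $x^k$ minimizes $f$ over $B_k$. This holds for $k=0$ because $B_0=\{x^0\}$. If it holds for $k$, then $\mathrm{Out}(x^k)\subseteq B_{k+1}$, and Lemma 2 gives the claim for $k+1$. Since $B_h=D$, the output is a global minimizer.

To compute $x^{k+1}$, rename $x^k_i$ as $0$ and its first and second children, where they exist, as $+1$ and $-1$. This identifies $\mathrm{Out}(x^k)$ with a set $R$ as in Section 1, on which (1) is the bisubmodular inequality. The algorithm therefore consists of $h<\max_i|D_i|$ bisubmodular minimizations in $n$ variables. ∎

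## 3. Two complements

The proof of Theorem 1 is complete, and it does not depend on this section.

### 3.1 Arbitrary starting points

The same argument also yields the intermediate results of [1], namely its Theorem 4 and Proposition 2. Let $\mathrm{In}(x)$ be the set of $y\in D$ in which every $y_i$ is $x_i$ or the parent of $x_i$.

Kolmogorov's general algorithm starts at any $u\in D$. In its first phase it moves to a minimizer over $\mathrm{In}(x)$ as long as this lowers $f$. In its second phase it does the same with $\mathrm{Out}(x)$.

**Corollary 3.** *For arbitrary finite rooted trees, each phase makes at most $h$ moves, and the output is a global minimizer. Every point $x$ of the second phase is optimal over $\mathrm{In}(x)$. In particular, a point $u$ that is optimal over both $\mathrm{In}(u)$ and $\mathrm{Out}(u)$ is a global minimizer.*

*Proof.* Neither Lemma 2 nor the induction after it used the bound on the number of children. The induction also allows arbitrary tie-breaking, so a phase that stops at $x$ can be regarded as choosing $x$ in all later rounds.

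The first phase takes place in the product of the paths from the roots to the vertices $u_i$. Re-root each of these paths at $u_i$. This interchanges $\sqcap$ and $\sqcup$, so it preserves (1), and it turns inward steps into outward steps. By Section 2, the phase ends after at most $h$ moves, at a point $z$ that minimizes $f$ over this product.

For the second phase, return to the original roots. For $a\in D_i$, let $\delta(a)$ be the distance from $a$ to the path between the root and $z_i$. If $p$ is the parent of $a$, then

$$\delta(p)=\max\{\delta(a)-1,\,0\}.$$

Define $B_k$ using $\delta$ in place of depth. For $x\in B_k$ and $y\in B_{k+1}$, this identity and the near and far cases again give

$$x\sqcap y\in B_k,\qquad x\sqcup y\in B_{k+1},\qquad \mathrm{Out}(x)\subseteq B_{k+1}.$$

So Lemma 2 and the induction step hold unchanged. The point $z$ minimizes $f$ over $B_0$, since $B_0$ lies in the product of paths from the first phase. Hence the $k$-th iterate $x$ minimizes $f$ over $B_k$, which contains $\mathrm{In}(x)$. Finally, $B_h=D$.

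For the last assertion, note that the algorithm started at such a point $u$ makes no move. ∎

### 3.2 Missing children

Like [1], we used the version of bisubmodular minimization in [2] that allows restricted domains. The following penalty construction shows that an algorithm for the full domain $\{-1,0,+1\}^n$ is enough.

Let $g$ be bisubmodular on $R$. Delete the coordinates with $R_i=\{0\}$, and subtract a constant so that $g(0)=0$. Let $U=\{i:R_i=\{0,+1\}\}$, with indicator vector $\mathbf 1_U$.

*Bounding $g$.* Let $L$ be the sum of $|g(e)|$ over the at most $2n$ vectors $e\in R$ with exactly one nonzero entry. For $s,t$ with disjoint supports, bisubmodularity gives $g(s+t)\le g(s)+g(t)$. Hence $g\le L$.

For any $s\in R$, the vector $\bar s=\mathbf 1_U-s$ lies in $R$ and satisfies $s\sqcap\bar s=0$ and $s\sqcup\bar s=\mathbf 1_U$. Hence $g(s)\ge g(\mathbf 1_U)-L$. Any two values of $g$ therefore differ by at most $\Delta=2L-g(\mathbf 1_U)$, a number computable with $O(n)$ oracle calls.

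*Extending $g$.* For $s$ in the full domain, let $\nu(s)$ count the coordinates $i\in U$ with $s_i=-1$. Let $\pi(s)\in R$ be obtained by setting these coordinates to $0$. Put

$$G(s)=g(\pi(s))+2\Delta\,\nu(s).$$

Given $s,t$, let $c$ count the coordinates $i\in U$ with $\{s_i,t_i\}=\{-1,+1\}$. Checking each coordinate gives

$$\nu(s)+\nu(t)-\nu(s\sqcap t)-\nu(s\sqcup t)=c.$$

If $c=0$, then $\pi(s\sqcap t)=\pi(s)\sqcap\pi(t)$ and $\pi(s\sqcup t)=\pi(s)\sqcup\pi(t)$, so the inequality for $G$ follows from the one for $g$. If $c\ge1$, the penalty terms contribute at least $2\Delta$ to $G(s)+G(t)-G(s\sqcap t)-G(s\sqcup t)$, and the $g$-terms contribute at least $-2\Delta$. Thus $G$ is bisubmodular.

Since $G=g$ on $R$ and $G(s)\ge g(\pi(s))$ everywhere, $\pi$ sends any minimizer of $G$ to a minimizer of $g$. ∎
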